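\documentclass[11pt]{amsproc}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\DeclareMathOperator{\Max}{Max}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Asymptotic Betti numbers without gluing]{Asymptotic Betti numbers of real projective hypersurfaces, without gluing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bihan proved that the largest $i$-th Betti number of the real part of a nonsingular hypersurface of degree $m$ in $\C P^n$ grows like $\zeta_{i,n}m^n$, that the same quantity for double covers of $\C P^n$ branched in degree $2k$ grows like $\delta_{i,n}k^n$, and that these constants obey recursive lower bounds. We give a short proof which uses no patchworking theorem. The limits come from composition with Chebyshev polynomials. The lower bounds, including $\zeta_{0,3}\ge\delta_{0,2}/6+1/12$ and $\zeta_{1,3}\ge\delta_{1,2}/6+1/6$, come from one explicit family of polynomials and the implicit function theorem.
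\end{abstract}

\maketitle

\specialsection*{Introduction}

Let $F$ be a real form of degree $m$ in $Z_0,\dots,Z_n$ which is \emph{nonsingular}, meaning that it has no critical point in $\C^{n+1}\setminus\{0\}$. It defines a hypersurface $X_m^n\subset\C P^n$. When $m=2k$ it also defines a double cover $Y_{2k}^n=\{U^2=F(Z)\}$ of $\C P^n$, where $U$ has weight $k$. Hilbert's sixteenth problem leads one to ask how large the Betti numbers of the real parts $\R X_m^n$ and $\R Y_{2k}^n$ can be. Throughout, coefficients are in $\Z/2$, the total Betti number is written $b_*$, and $\Max$ is taken over all nonsingular real forms of the given degree.

Extending his work on surfaces \cite{Bsurf}, Bihan \cite{B} established the existence of
\[
\zeta_{i,n}=\lim_{m\to\infty}\frac{\Max b_i(\R X_m^n)}{m^n},\qquad
\delta_{i,n}=\lim_{k\to\infty}\frac{\Max b_i(\R Y_{2k}^n)}{k^n}.
\]
His main results \cite[Th\'eor\`emes 3.1--3.3] are the inequalities, for $n\ge2$,
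\[
\zeta_{0,n}\ge\frac1{2^n-2}\sum_{l=1}^{n-1}\zeta_{0,l}\,\delta_{0,n-l},\qquad
\delta_{0,n}\ge\sum_{l=1}^{n-1}\zeta_{0,l}\,\delta_{0,n-l}+\zeta_{0,n},
\]
and, for surfaces,
\[
\frac{\delta_{0,2}}6+\frac1{12}\le\zeta_{0,3}\le\frac5{12},\qquad
\frac{\delta_{1,2}}6+\frac16\le\zeta_{1,3}\le\frac56 .
\]
We reprove all these statements (Proposition \ref{limits} and Theorems \ref{main0}, \ref{main1} and \ref{surfaces}). We also recover their consequence that for $n\ge5$ not every real hypersurface is a $T$-hypersurface (Theorem \ref{T}). Brugall\'e \cite{Br} later determined $\delta_{0,2}$ and $\delta_{1,2}$, and Arnal \cite{Ar} found a different recursion in the dimension. Both of these works use patchworking, and we know of no other proof of the recursive inequalities above.

The proof in \cite{B} determines the whole real part of a doubled hypersurface $P^2=\epsilon Q$. It uses the extension \cite{Bci} of Viro's theorem \cite{V} to complete intersections, a mixed subdivision obtained from the Cayley trick, and an identification of charts in each orthant. The real part turns out to be glued from pieces of the products $\R X_k^l\times\R Y_{2k}^{n-l}$, and the effect of the gluing on homology is then estimated. Viro's theorem is applied again to make the factors independent of one another, and once more to obtain the limits.

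None of these steps is needed here. We measure a manifold by the rank of the map $H^i_c\to H^i$. This rank cannot decrease under an open inclusion, so it is enough to find the products as disjoint open subsets, whatever lies between them. A closed formula, \eqref{formula}, does this for arbitrary factors, and for hypersurfaces and double covers at once. In the same way, substituting Chebyshev polynomials of degree $p$ into an equation produces $p^n$ disjoint open copies of its zero set, and this gives the limits.

Several ideas are borrowed. The doubling, its description by an auxiliary variable, the products to look for, and the rescaling of the coordinates of $P$ by a geometric progression are all in \cite{B}. Weighting a sum so that different terms dominate in different regions is the starting point of Viro's method. The use of Chebyshev polynomials to build hypersurfaces goes back to Chmutov \cite{Ch}. Lower bounds from local pieces which survive perturbation appear in \cite{GW,An}. The image of $H^i_c\to H^i$ is the classical interior cohomology, and it plays the role that linking numbers play in \cite{Ar}.

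Section 1 collects three standard lemmas, with proofs. Section 2 contains the construction, and Section 3 deduces the asymptotic statements.

\section{Regular zero sets}

\subsection{Small perturbations}

All polynomials are real. For a polynomial map $G:\R^N\to\R^c$, let $V(G)$ be the manifold of those zeros of $G$ at which $dG$ is surjective. For a polynomial $f$ in $n$ variables and $s\ge0$, put
\[
V_s(f)=V\big(f(x)-|u|^2\big)\subset\R^n\times\R^s .
\]
Thus $V_0(f)$ is an affine hypersurface and $V_1(f)$ an affine double cover, with any singular points removed. We write $M\preceq M'$ if $M$ is diffeomorphic to an open subset of $M'$. A \emph{core} of $M$ is a relatively compact open subset of $M$ which is diffeomorphic to $M$.

\begin{lem}\label{persist}
The manifold $V(G)$ has a core. Let $C$ be any core, and let $G_t$ be polynomial maps of bounded degree whose coefficients tend to those of $G$ as $t\to0^+$. Then for small $t>0$ there are open embeddings $C\to V(G_t)$, which converge uniformly to the inclusion $C\subset\R^N$.
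\end{lem}

\begin{proof}
Let $J$ be the Jacobian matrix of $G$. On $V(G)$ the function $\rho(z)=|z|^2+1/\det(JJ^{T})$ is positive, smooth and proper. Its critical values form a semialgebraic set of measure zero, hence a finite set. If $R$ exceeds them all, the normalized gradient flow identifies $\{\rho\ge R\}$ with $\{\rho=R\}\times[R,\infty)$. So $\{\rho<R+1\}$ is a core.

For $z\in V(G)$, the map $w\mapsto G(z+J(z)^Tw)$ vanishes at $w=0$, where its differential $JJ^T$ is invertible. Apply the implicit function theorem, with $z$ and the coefficients of the polynomial map as parameters. For small $t$ it gives a smooth solution $w_t(z)$ of $G_t(z+J(z)^Tw)=0$ on a fixed compact neighbourhood of $\overline C$ in $V(G)$, with $w_t\to0$ in the $C^1$ norm. The map $z\mapsto z+J(z)^Tw_t(z)$ therefore embeds $C$ in $V(G_t)$ for small $t$. It is open because the dimensions agree.
\end{proof}

\subsection{A monotone Betti number}

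For a smooth semialgebraic manifold $M$ without boundary, put
\[
r_i(M)=\rank\big(H^i_c(M)\to H^i(M)\big).
\]
If $M$ is compact, then $r_i(M)=b_i(M)$. In general $r_0(M)$ is the number of compact components of $M$, and this is the only case needed for the two recursive inequalities.

\begin{lem}\label{rank}
\begin{enumerate}
\item If $M\preceq M'$, then $r_i(M)\le r_i(M')$.
\item The number $r_i$ is additive over disjoint unions, and $r_i(M\times M')=\sum_p r_p(M)\,r_{i-p}(M')$.
\item If $M$ is compact and $A\subset M$ is a closed semialgebraic submanifold, then $r_i(M\setminus A)\ge b_i(M)-2b_*(A)$.
\end{enumerate}
\end{lem}

\begin{proof}
For $M$ open in $M'$, the map defining $r_i(M)$ factors as
\[
H^i_c(M)\to H^i_c(M')\to H^i(M')\to H^i(M),
\]
which gives (1). In (2), additivity is clear, and the K\"unneth isomorphisms for $H^*_c$ and $H^*$ commute with the map $H^*_c\to H^*$. For (3), consider
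\[
H^i_c(M\setminus A)\to H^i(M)\to H^i(M\setminus A).
\]
The cokernel of the first arrow injects into $H^i(A)$. The kernel of the second is a quotient of $H^i(M,M\setminus A)\cong H_{\dim M-i}(A)$. Each has dimension at most $b_*(A)$.
\end{proof}

\subsection{Affine and projective varieties}

Constants in $O(\cdot)$ depend only on the dimension. The Smith--Thom inequality states that $b_*(\R M)\le b_*(M)$ for every real projective variety $M$. The complex varieties $X_m^n$ and $Y_{2k}^n$ have total Betti numbers $O(m^n)$ and $O(k^n)$. For these classical facts see \cite{DK}. They give
\begin{equation}\label{smith}
b_*(\R X_m^n)=O(m^n),\qquad b_*(\R Y_{2k}^n)=O(k^n).
\end{equation}

Let $n\ge1$ and $s\in\{0,1\}$, and suppose that $m$ is even if $s=1$. For a nonsingular form $F$ of degree $m$, write $W_0(F)=\R X_m^n$ and $W_1(F)=\R Y_m^n$. The part of $W_s(F)$ where $Z_0\ne0$ is $V_s(F(1,x))$.

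\begin{lem}\label{affine}
\begin{enumerate}
\item For every polynomial $f$ of degree at most $m$ in $n$ variables, there is a nonsingular form $F$ of degree $m$ such that $b_i(W_s(F))\ge r_i(V_s(f))$ for all $i$.
\item For every nonsingular form $F$ of degree $m$, there is a polynomial $f$ of degree at most $m$, having $0$ as a regular value, such that $r_i(V_s(f))=b_i(W_s(F))+O(m^{n-1})$ for all $i$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Homogenize $f$ to degree $m$ and add $t(Z_0^m+\dots+Z_n^m)$. The resulting form $F$ is nonsingular for all but finitely many $t$. For small $t>0$, Lemma \ref{persist} gives $V_s(f)\preceq W_s(F)$, and Lemma \ref{rank}(1) applies.

(2) Choose real coordinates in which $\{Z_0=0\}$ is transverse to $X_m^n$, and put $f(x)=F(1,x)$. Then $A=W_s(F)\setminus V_s(f)$ is the real part of a variety of the same kind, with $n-1$ in place of $n$. So $b_*(A)=O(m^{n-1})$ by \eqref{smith}, and Lemma \ref{rank}(1),(3) applies.
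\end{proof}

\section{Construction}

For each $l=1,\dots,n$, take a polynomial $f_l(z_0,\dots,z_{l-1})$ of degree less than $k$ and a polynomial $g_l(z_{l+1},\dots,z_n)$ of degree less than $2k$. In particular $g_n$ is a constant. Homogenize both with the missing variable:
\[
\bar f_l=Z_l^{k}\,f_l\Big(\frac{Z_0}{Z_l},\dots,\frac{Z_{l-1}}{Z_l}\Big),\qquad
\bar g_l=Z_l^{2k}\,g_l\Big(\frac{Z_{l+1}}{Z_l},\dots,\frac{Z_n}{Z_l}\Big).
\]
Since the degree bounds are strict, \emph{both forms are divisible by $Z_l$}. For $t>0$ define
\begin{equation}\label{formula}
\begin{gathered}
P_t=\sum_{j=1}^n t^{-j}\bar f_j(Z_0,t^2Z_1,\dots,t^{2j}Z_j),\qquad
Q_t=\sum_{j=1}^n t^{j}\bar g_j(Z_j,\dots,Z_n),\\
H_t=t^{4kn}Q_t-P_t^2 .
\end{gathered}
\end{equation}
We examine these forms in $n$ different charts. The $l$-th chart has coordinates $z=(z_j)_{j\ne l}\in\R^n$ and is given by
\[
\psi_{l,t}(z)=(t^{2l}z_0,\,t^{2l-2}z_1,\dots,t^2z_{l-1},\,1,\,z_{l+1},\dots,z_n).
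\]

\begin{lem}\label{charts}
As $t\to0$, the polynomials
\[
f_{l,t}=t^{l-2kl}\,P_t\circ\psi_{l,t}\qquad\text{and}\qquad g_{l,t}=t^{-l}\,Q_t\circ\psi_{l,t}
\]
converge coefficientwise to $f_l$ and $g_l$ respectively.
\end{lem}

\begin{proof}
Let $Z=\psi_{l,t}(z)$. Then $g_{l,t}=\sum_j t^{j-l}\bar g_j(Z_j,\dots,Z_n)$. The term $j=l$ is $g_l$, and the terms $j>l$ are divisible by $t$. For $j<l$, the factor $Z_j=t^{2(l-j)}z_j$ of $\bar g_j$ makes the term divisible by $t^{l-j}$.

Next put $Z'_j=t^{2(j-l)}Z_j$, so that
\[
Z'=(z_0,\dots,z_{l-1},\,1,\,t^2z_{l+1},\dots,t^{2(n-l)}z_n).
\]
By homogeneity, $f_{l,t}=\sum_j t^{l-j}\bar f_j(Z'_0,\dots,Z'_j)$. The term $j=l$ is $f_l$, and the terms $j<l$ are divisible by $t$. For $j>l$, the factor $Z'_j=t^{2(j-l)}z_j$ of $\bar f_j$ makes the term divisible by $t^{j-l}$.
\end{proof}

\begin{prop}\label{products}
For every $s\ge0$ there is a polynomial $h$ of degree at most $2k$ in $n$ variables such that
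\[
\bigsqcup_{l=1}^n V_0(f_l)\times V_{s+1}(g_l)\ \preceq\ V_s(h).
\]
\end{prop}

\begin{proof}
The polynomials $f_l$ and $g_l$ have no variable in common. Hence the $l$-th product is $V(G_l)$, where
\[
G_l(z,u,v)=\big(f_l,\ g_l-|u|^2-v^2\big),\qquad (z,u,v)\in\R^n\times\R^s\times\R .
\]
Choose a core $C_l$ of $V(G_l)$. After translating the variables of $f_l$ and $g_l$, separately for each $l$, we may assume that all the $z_j$ are positive on $\overline{C_l}$. Form \eqref{formula} with these translated polynomials. We show that $h(x)=H_t(1,x)$ works for small $t$.

Fix $l$, and define $\lambda,\eta>0$ by $\lambda^2=t^{4kn+l}$ and $\eta^2=t^{4k(n-l)+3l}$. Then
\begin{equation}\label{local}
H_t\circ\psi_{l,t}=\lambda^2\big(g_{l,t}-(f_{l,t}/\eta)^2\big).
\end{equation}
Since $\eta\to0$, Lemma \ref{charts} shows that
\[
G_{l,t}(z,u,v)=\big(f_{l,t}-\eta v,\ g_{l,t}-|u|^2-v^2\big)
\]
tends to $G_l$. By Lemma \ref{persist}, for small $t$ the manifold $V(G_{l,t})$ contains an open copy of $C_l$, on which all the $z_j$ lie between two positive constants independent of $t$.

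The first equation of $G_{l,t}=0$ says that $v=f_{l,t}/\eta$. By \eqref{local}, the second then says that $H_t(Z)=|\lambda u|^2$, where $Z=\psi_{l,t}(z)$. Consequently
\[
(z,u,v)\longmapsto\Big(\frac{Z_1}{Z_0},\dots,\frac{Z_n}{Z_0},\ \frac{\lambda u}{Z_0^k}\Big)
\]
is a diffeomorphism from the part of $V(G_{l,t})$ where all $z_j>0$ onto the part of $V_s(h)$ where all $x_j>0$. This places an open copy of $C_l$ in $V_s(h)$.

On that copy $x_n=t^{-2l}z_n/z_0$, where $z_n$ is read as $1$ if $l=n$. So $t^{2l}x_n$ stays between two positive constants. For small $t$ the $n$ copies are therefore disjoint.
\end{proof}

\section{Asymptotics of Betti numbers}

\subsection{Existence of the limits}

\begin{prop}\label{limits}
For all $i\ge0$ and $n\ge1$, the limits $\zeta_{i,n}$ and $\delta_{i,n}$ exist and are finite. They are positive for $i\le n-1$ and for $i\le n$ respectively.
\end{prop}

\begin{proof}
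Fix $s\in\{0,1\}$. Let $a(m)$ be the maximum of $r_i(V_s(f))$ over all polynomials $f$ of degree at most $m$ in $n$ variables. This is a nondecreasing function of $m$. By Lemma \ref{affine}, $\Max b_i(W_s(F))=a(m)+O(m^{n-1})$, where $m$ is even if $s=1$. In particular $a(m)=O(m^n)$ by \eqref{smith}. We must show that $a(m)/m^n$ converges.

Let $f$ attain $a(m)$. After a dilation of $x$, some core of $V_s(f)$ lies over the cube $(-1,1)^n$. The Chebyshev polynomial $T_p$, defined by $T_p(\cos\theta)=\cos p\theta$, has degree $p$ and maps each of $p$ disjoint open intervals diffeomorphically onto $(-1,1)$. Hence $V_s\big(f(T_p(x_1),\dots,T_p(x_n))\big)$ contains $p^n$ disjoint open copies of that core, and Lemma \ref{rank} gives
\[
a(pm)\ge p^n a(m).
\]
Thus $a(d)\ge\lfloor d/m\rfloor^n a(m)$ for $d\ge m$, and $\liminf_d a(d)/d^n\ge a(m)/m^n$ for every $m$. It follows that
\begin{equation}\label{sup}
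\lim_{d\to\infty}\frac{a(d)}{d^n}=\sup_{m\ge1}\frac{a(m)}{m^n}.
\end{equation}

By \eqref{sup}, positivity needs only one example. For $i\le n-1$ and
\[
f=1-(x_1^2+\dots+x_{i+1}^2-2)^2-x_{i+2}^2-\dots-x_n^2,
\]
the manifold $V_s(f)$ is $S^i\times S^{n-1-i+s}$. It has nonzero homology in degrees $i$ and $n-1+s$.
\end{proof}

\subsection{Bounds for $\zeta_{i,n}$ and $\delta_{i,n}$}

Counting real roots of binary forms gives $\zeta_{0,1}=\delta_{0,1}=1$. In dimension zero, $\R Y^0_{2k}=V_1(\pm1)$ consists of two points or is empty. In the applications we always take two points.

\begin{prop}\label{betti}
Let $X_k^l$ and $Y_{2k}^{n-l}$ be given for $l=1,\dots,n$. There is a nonsingular real hypersurface $X\subset\C P^n$ of degree $2k+2$ such that, for all $i$,
\[
b_i(\R X)\ge\sum_{l=1}^n\sum_{p=0}^i b_p(\R X_k^l)\,b_{i-p}(\R Y_{2k}^{n-l})-O(k^{n-1}).
\]
\end{prop}

\begin{proof}
Lemma \ref{affine}(2) provides affine equations $f_l$ and $g_l$ for the given varieties, with $g_n=\pm1$. By Lemma \ref{rank}(2) and \eqref{smith}, the number $r_i(V_0(f_l)\times V_1(g_l))$ differs from the inner sum by $O(k^{n-1})$. Apply Proposition \ref{products} with $s=0$ and with $k+1$ in place of $k$. Then apply Lemma \ref{rank} and Lemma \ref{affine}(1) to the resulting $h$.
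\end{proof}

\begin{thm}\label{main0}
For $n\ge2$,
\[
\zeta_{0,n}\ge\frac1{2^n-2}\sum_{l=1}^{n-1}\zeta_{0,l}\,\delta_{0,n-l}.
\]
\end{thm}

\begin{proof}
In Proposition \ref{betti}, take $i=0$ and give each factor as many components as possible. Divide by $k^n$ and let $k\to\infty$. The result is $2^n\zeta_{0,n}\ge\sum_{l<n}\zeta_{0,l}\delta_{0,n-l}+2\zeta_{0,n}$.
\end{proof}

\begin{thm}\label{main1}
For $n\ge1$,
\[
\delta_{0,n}\ge\sum_{l=1}^{n-1}\zeta_{0,l}\,\delta_{0,n-l}+\zeta_{0,n}.
\]
\end{thm}

\begin{proof}
Keep the polynomials $f_l$ and $g_l$ used for Theorem \ref{main0}, but apply Proposition \ref{products} with $s=1$. Lemmas \ref{rank} and \ref{affine}(1) give
\[
\Max b_0(\R Y^n_{2k+2})\ge\sum_{l=1}^n r_0(V_0(f_l))\,r_0(V_2(g_l)).
\]
For $l=n$, the manifold $V_2(1)$ is a circle, so $r_0=1$.

For $l<n$, we claim that $r_0(V_2(g_l))$ and $r_0(V_1(g_l))$ both count the compact components of $\{g_l\ge0\}\subset\R^{n-l}$. No points are removed in forming these manifolds, since $0$ is a regular value of $g_l$. Over a component $K$ of $\{g_l\ge0\}$, the manifold $V_2(g_l)$ is a continuous image of $K\times S^1$, and $V_1(g_l)$ is the union of the graphs of $\pm\sqrt{g_l}$. If $K$ is not compact, neither has a compact component over $K$. If $K$ is compact, it has a boundary point, and the two graphs meet there. Each manifold then has exactly one component over $K$, which is compact. This proves the claim.

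Now divide by $k^n$ and let $k\to\infty$.
\end{proof}

We turn to surfaces in $\C P^3$.

\begin{thm}\label{surfaces}
\[
\frac{\delta_{0,2}}6+\frac1{12}\le\zeta_{0,3}\le\frac5{12},\qquad
\frac{\delta_{1,2}}6+\frac16\le\zeta_{1,3}\le\frac56 .
\]
\end{thm}

\begin{proof}
Theorem \ref{main0} gives first $\zeta_{0,2}\ge\frac12$ and then $6\zeta_{0,3}\ge\delta_{0,2}+\frac12$. A closed curve has $b_1=b_0$, so for $n=3$ and $i=1$ the double sum in Proposition \ref{betti} equals
\[
b_0(\R X_k^1)\,b_1(\R Y_{2k}^2)+2\,b_0(\R X_k^2)\,b_0(\R Y_{2k}^1)+2\,b_1(\R X_k^3).
\]
Each variety occurs once, so the five Betti numbers can be maximized independently. In the limit, $8\zeta_{1,3}\ge\delta_{1,2}+1+2\zeta_{1,3}$.

The upper bounds are classical \cite{DK}. For $X=X_m^3$ one has $b_*(X)=m^3+O(m^2)$ and $h^{1,1}(X)=\frac23m^3+O(m^2)$. The Smith--Thom inequality and the Comessatti inequality $|\chi(\R X)-1|\le h^{1,1}(X)-1$ thus show that the Betti numbers of $\R X$ satisfy
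\[
2b_0+b_1\le m^3+O(m^2),\qquad |2b_0-b_1|\le\tfrac23m^3+O(m^2).
\]
Hence $4b_0$ and $2b_1$ are both at most $\frac53m^3+O(m^2)$.
\end{proof}

Itenberg's bounds $\delta_{0,2}\ge\frac{27}{16}$ and $\delta_{1,2}\ge\frac{27}8$ \cite{It} now give the estimates $\zeta_{0,3}\ge\frac{35}{96}$ and $\zeta_{1,3}\ge\frac{35}{48}$ of \cite{B}. The exact values $\delta_{0,2}=\frac74$ and $\delta_{1,2}=\frac72$ give $\zeta_{0,3}\ge\frac38$ and $\zeta_{1,3}\ge\frac34$, as in \cite{Br}. The next corollary uses neither of these inputs.

\begin{cor}\label{explicit}
One has $\zeta_{0,n}\ge2^{1-n}$ for all $n\ge1$, and $\zeta_{0,n}>5\cdot2^{-n}$ for $n\ge5$.
\end{cor}

\begin{proof}
Put $S_n=\sum_{l=1}^{n-1}\zeta_{0,l}\delta_{0,n-l}$. Starting from $\zeta_{0,1}=\delta_{0,1}=1$, Theorems \ref{main0} and \ref{main1} give the following lower bounds.
\[
\begin{array}{c|ccc}
n&S_n&\zeta_{0,n}&\delta_{0,n}\\ \hline
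2&1&1/2&3/2\\
3&2&1/3&7/3\\
4&41/12&41/168&205/56
\end{array}
\]
These settle $n\le4$, and they give $S_5\ge\frac{205}{56}+\frac76+\frac12+\frac{41}{168}=\frac{39}7>5$. Moreover $S_{n+1}\ge\zeta_{0,1}\delta_{0,n}\ge S_n$ by Theorem \ref{main1}. So $S_n>5$ for all $n\ge5$, and Theorem \ref{main0} finishes the proof.
\end{proof}

\subsection{Comparison with $T$-hypersurfaces}

A $T$-hypersurface is one produced by combinatorial patchworking, from a convex lattice triangulation of the Newton simplex and a sign at each vertex. Let $T\zeta_{0,n}$ be the upper limit, as $m\to\infty$, of $m^{-n}$ times the largest number of real components of a $T$-hypersurface of degree $m$ in $\C P^n$. Itenberg and Shustin \cite{IS} proved that
\[
T\zeta_{0,n}\le\frac{2^{n-1}}{n!}\qquad(n\ge4).
\]
We quote this bound in the form given in \cite{B}, and use it only in the next proof.

\begin{thm}\label{T}
If $n\ge5$, then $T\zeta_{0,n}<\zeta_{0,n}$. Hence in every large enough degree some nonsingular real hypersurface of $\C P^n$ has more real components than any $T$-hypersurface of that degree.
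\end{thm}

\begin{proof}
By Corollary \ref{explicit} it suffices to check that $5\cdot2^{-n}>2^{n-1}/n!$, that is, $10\cdot n!>4^n$. For $n=5$ this reads $1200>1024$, and the other cases follow by induction.
\end{proof}

\medskip
\noindent{\bf Concluding remarks.}
\medskip

{\bf 1.} By \eqref{sup}, a single example bounds the limit with no loss. Every polynomial $f$ of degree at most $m$ in $n$ variables satisfies $r_i(V_0(f))\le\zeta_{i,n}m^n$, and $r_i(V_1(f))\le\delta_{i,n}(m/2)^n$.
\medskip

{\bf 2.} Unlike the gluing description in \cite{B}, Proposition \ref{products} does not determine the homeomorphism type of the doubled hypersurface. The omitted part is not needed for the asymptotic bounds. Indeed, if $b_*(\R X_k^l)\sim k^l$ for $l\le n$ and $b_*(\R Y_{2k}^{n-l})\sim(2k)^{n-l}$ for $l<n$, the open products alone contribute asymptotically $(2^{n-1}+\dots+2+2)k^n=(2k)^n$ to the total Betti number. This is already the leading term of the Smith--Thom bound.

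\end{document}
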